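\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\dist}{\mathsf{dist}}

\begin{document}

\title[Quasiconvexity and Change of Peripheral Structure]{A Short Proof of the Comparison Theorem for Relatively Quasiconvex Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be hyperbolic relative to each of two finite collections of subgroups $\mc H_1\subset\mc H_2$. A theorem of Mart\'inez-Pedroza compares the quasiconvex subgroups of $(G,\mc H_1)$ with those of $(G,\mc H_2)$. We prove it directly from the linear relative isoperimetric inequality. Its two parts turn out to be instances of one statement, in which the two collections need not be nested.
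\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A group can be relatively hyperbolic in several ways, and each peripheral structure singles out its own class of quasiconvex subgroups. For nested structures these classes are related by the following theorem of Mart\'inez-Pedroza, of which we give a short proof.

\begin{theorem}\cite[Theorem 1.1]{MP}\label{thm:main}
Suppose that a countable group $G$ is hyperbolic relative to each of two finite collections of subgroups $\mc H_1\subset \mc H_2$, and let $Q\leq G$.
\begin{enumerate}
\item\label{main-1} Quasiconvexity of $Q$ in $(G,\mc H_1)$ implies quasiconvexity of $Q$ in $(G,\mc H_2)$.
\item\label{main-2} Quasiconvexity of $Q$ in $(G,\mc H_2)$ implies quasiconvexity of $Q$ in $(G,\mc H_1)$, provided that $Q\cap gHg^{-1}$ is quasiconvex in $(G,\mc H_1)$ for all $g\in G$ and $H\in\mc H_2\setminus\mc H_1$.
\end{enumerate}
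\end{theorem}

We obtain both parts at once by dropping the assumption that the structures are nested. Countability is not needed either.

\begin{theorem}\label{thm:transfer}
Let $G$ be hyperbolic relative to each of two finite collections of subgroups $\mc A$ and $\mc B$, and let $Q$ be quasiconvex in $(G,\mc A)$. Suppose that $Q\cap gAg^{-1}$ is quasiconvex in $(G,\mc B)$ for every $g\in G$ and every $A\in\mc A$ that is not contained in a member of $\mc B$. Then $Q$ is quasiconvex in $(G,\mc B)$.
\end{theorem}

\subsection*{Earlier Proofs}
The argument in~\cite{MP} adds one peripheral subgroup at a time and converts geodesics for the larger structure into quasigeodesics for the smaller one. It rests on the hyperbolicity of relative Cayley graphs, Osin's estimate for isolated components, the characterization of hyperbolically embedded subgroups, and an extension of the Bounded Coset Penetration property to countable groups.

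Yang~\cite[Theorem 1.3]{Ya} treats the more general case in which every member of $\mc H_1$ lies in a member of $\mc H_2$, and shows that the condition on intersections is also necessary. His proof is dynamical and uses the theory of Floyd maps~\cite{Ge}. Matsuda, Oguni and Yamagata~\cite[Theorem 1.3]{MOY} extend Yang's theorem to arbitrary groups and infinite peripheral collections, again by lifting quasigeodesics. We do not consider infinite collections or the necessity statement, neither of which is part of Theorem~\ref{thm:main}.

\subsection*{Detours of Polynomial Growth}
Our proof has two steps. First, a path that stays far from a vertex $v$ of a geodesic with the same endpoints must have exponentially many vertices in some ball around $v$ (Proposition~\ref{prop:detour}). Second, a geodesic for $\mc A$ with endpoints in $Q$ can be rewritten as a path for $\mc B$ that stays near $Q$ and has only quadratically many vertices in each ball. This count replaces all control of quasigeodesics and backtracking. None of the tools listed above is used, not even hyperbolicity of the relative Cayley graph. The only fact we quote is that the definition of relative hyperbolicity does not depend on the finite relative presentation.

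Several of the ideas have precedents. Proposition~\ref{prop:detour} is a lower bound on a Floyd-type length. Such bounds are the substance of Gerasimov's theorem on Floyd maps~\cite{Ge}, and are related to the Gehring--Hayman inequality of~\cite{BHK}; what we add is a direct derivation. Coned-off graphs are due to Farb~\cite{Fa}, and homological fillings in them appear in~\cite{GM}. Cutting a minimal filling along concentric balls is a classical device in isoperimetric problems. Rewriting a geodesic edge by edge is the strategy of~\cite{MP}, and the coset observation~\eqref{eq:coset} appears in~\cite[Section 2.3]{Ya}, following Osin~\cite{Os}.

\subsection*{Outline of the Paper}
Section~\ref{sec:rh} recalls relative hyperbolicity and proves the detour inequality. Section~\ref{sec:qc} turns it into a criterion for quasiconvexity. The two theorems are proved in Section~\ref{sec:proofs}.

\section{Relative Hyperbolicity}\label{sec:rh}

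\subsection{Osin's Definition}
Let $\mc H$ be a finite collection of subgroups of a group $G$. A \emph{relative generating set} is a set $X\subset G$ that generates $G$ together with the members of $\mc H$. A \emph{letter} is a symbol $x^{\pm1}$ with $x\in X$, or a nontrivial element of some $H\in\mc H$; different members of $\mc H$ contribute disjoint sets of letters. A word in these letters represents an element of $G$, and also an element of the free product
\[ \Phi=F(X)\ast\left(\ast_{H\in\mc H}H\right), \]
where $F(X)$ is free on $X$.

\begin{definition}[Relative Hyperbolicity, \cite{Os}]\label{def:rh}
The group $G$ is \emph{hyperbolic relative to $\mc H$} if there are a finite relative generating set $X$, a finite set $\mc R$ of words trivial in $G$, and a constant $K\geq1$ such that every word $W$ of length $n$ that is trivial in $G$ satisfies
\begin{equation}\label{eq:area}
W=_\Phi\prod_{i=1}^m U_i^{-1}R_i^{\pm1}U_i,\qquad m\leq Kn,
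\end{equation}
for some $R_i\in\mc R$ and some words $U_i$.
\end{definition}

In that case suitable $\mc R$ and $K$ exist for every finite relative generating set. Indeed, Tietze transformations give a finite relative presentation on any such set, and the existence of a linear bound in~\eqref{eq:area} is independent of the finite relative presentation~\cite[Theorem 2.34]{Os}.

The \emph{relative Cayley graph} $\Gamma(G,X\cup\mc H)$ has vertex set $G$ and, for each $g\in G$ and each letter $s$, an edge from $g$ to $gs$ with label $s$. The reverse of this edge has label $s^{-1}$. We write $\ell(p)$ for the length of a path $p$ and $V(p)$ for its set of vertices.

\begin{convention}
In the rest of this section $X$, $\mc R$ and $K$ are as in Definition~\ref{def:rh}, and $\Gamma=\Gamma(G,X\cup\mc H)$.
\end{convention}

\subsection{Chains in the Coned-off Graph}
A \emph{block} is a subset of $G$ of the form $gH$ with $H\in\mc H$, or $\{g,gx\}$ with $x\in X$. Let $\widehat\Gamma$ be the bipartite graph whose vertices are the elements of $G$ and the blocks, with an edge $(g,\beta)$ whenever $g\in\beta$. Thus each edge of $\widehat\Gamma$ has exactly one endpoint in $G$.

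A \emph{chain} is a finite set $z$ of edges of $\widehat\Gamma$, and $|z|$ is its cardinality. Chains are added modulo $2$, that is, by symmetric difference. A \emph{cycle} is a chain in which every vertex has even degree.

An edge $e$ of $\Gamma$ from $g$ to $gs$ determines a block $\beta$: it is $gH$ if $s$ is a letter from $H$, and $\{g,gs\}$ if $s\in X^{\pm1}$. Put
\[ \hat e=(g,\beta)+(gs,\beta), \]
and for a path $p=e_1\cdots e_n$ put $\hat p=\hat e_1+\dots+\hat e_n$. Reversing $p$ does not change $\hat p$. If $p$ is closed then $\hat p$ is a cycle; otherwise the vertices of odd degree in $\hat p$ are the two endpoints of $p$.

Any two distinct elements of a block are joined by an edge of $\Gamma$ that determines that block. Hence:
\begin{itemize}
\item[($*$)] an embedded path or circuit of $\widehat\Gamma$ that has $2n$ edges, and begins and ends in $G$, equals $\hat w$ for a path $w$ of length $n$ in $\Gamma$ with the same endpoints.
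\end{itemize}

\begin{definition}[Cells]
A \emph{cell} is a cycle $\hat w$, where $w$ is a closed path in $\Gamma$ labelled by a word in $\mc R$.
\end{definition}

\begin{lemma}\label{lem:fill}
Every cycle $z$ is a sum of at most $K|z|$ cells.
\end{lemma}
\begin{proof}
Let $[g,W]$ denote the chain of the path that starts at $g$ and has label $W$. It does not change if we delete a subword $ss^{-1}$ from $W$, or if we replace two consecutive letters from the same $H\in\mc H$ by their product. These moves bring any word to its normal form in $\Phi$, so $[g,W]$ depends only on $g$ and on the element of $\Phi$ represented by $W$.

If $W$ has length $n$ and is trivial in $G$, then~\eqref{eq:area} gives
\[ [g,W]=\sum_{i=1}^m\,[g,U_i^{-1}R_i^{\pm1}U_i]=\sum_{i=1}^m\,[gU_i^{-1},R_i], \]
because in each summand the subpath labelled $U_i$ retraces the one labelled $U_i^{-1}$. This is a sum of at most $Kn$ cells. A cycle is an edge-disjoint union of circuits, so the lemma follows from~($*$).
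\end{proof}

\begin{lemma}\label{lem:geodesic}
Let $p$ be a geodesic in $\Gamma$ of positive length. Then $\hat p$ has an edge at every vertex of $p$, and $|z|\leq2|z\setminus\hat p|$ for every cycle $z$.
\end{lemma}
\begin{proof}
The only vertices of odd degree in $\hat p+z$ are the two endpoints of $p$, so $\hat p+z$ contains an embedded path between them. By~($*$),
\[ |\hat p+z|\geq2\ell(p)\geq|\hat p|. \]
For $z=\emptyset$ this shows that nothing cancels in the sum defining $\hat p$, which proves the first assertion. In general $|\hat p+z|=|\hat p|-|z\cap\hat p|+|z\setminus\hat p|$, so $|z\cap\hat p|\leq|z\setminus\hat p|$, which proves the second.
\end{proof}

\subsection{The Detour Inequality}
Let $S\subset G$ be the finite symmetric set consisting of $1$, the elements represented by subwords of words in $\mc R$, and their inverses. If a cell has edges at both $g\in G$ and $g'\in G$, then $g'\in gS$. Write $S^k$ for the set of products of $k$ elements of $S$, with $S^0=\{1\}$. The finite sets $vS^k$ will serve as balls around $v\in G$; we do not need $S$ to generate $G$. Let $L\geq2$ bound the number of edges in a cell, and put
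\[ \lambda=1+\frac1{2KL}. \]

\begin{proposition}[Detour Inequality]\label{prop:detour}
Let $v$ be a vertex of a geodesic $p$ in $\Gamma$, and let $q$ be any path in $\Gamma$ with the same endpoints as $p$. Then
\[ \sum_{k=0}^\infty\lambda^{-k}\,\bigl|V(q)\cap vS^k\bigr|\geq1. \]
\end{proposition}
\begin{proof}
Deleting closed subpaths of $q$ can only decrease the sum, so assume that $q$ repeats no vertex. Then $\hat q$ has at most two edges at each element of $G$. Put $n_k=|V(q)\cap vS^k|$. If $v\in V(q)$ then $n_0=1$ and we are done. So assume that $v\notin V(q)$; in particular $p$ has positive length.

By Lemma~\ref{lem:fill}, the cycle $\hat p+\hat q$ is a sum of cells. Choose a set $D$ of cells with this sum and of least cardinality. Let $D_k$ be the set of cells in $D$ that have an edge at some element of $vS^k$, let $a_k=|D_k|$, and let $z_k$ be the sum of the cells in $D_k$. Note that $D_k\subset D_{k+1}$. Since $\hat p$ has an edge at $v$ and $\hat q$ has none, $a_0\geq1$.

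By minimality of $D$, the cycle $z_k$ is not a sum of fewer than $a_k$ cells. Lemmas~\ref{lem:fill} and~\ref{lem:geodesic} therefore give
\begin{equation}\label{eq:lower}
a_k\leq K|z_k|\leq2K|z_k\setminus\hat p|.
\end{equation}
Consider an edge $(g,\beta)$ of $z_k\setminus\hat p$. It belongs to a cell of $D_k$, so $g\in vS^{k+1}$. Since the sum of all the cells in $D$ is $\hat p+\hat q$, this edge belongs either to $\hat q$ or to a cell of $D\setminus D_k$. In the latter case that cell has an edge at $g$, so it is in $D_{k+1}\setminus D_k$. Hence
\begin{equation}\label{eq:upper}
|z_k\setminus\hat p|\leq2n_{k+1}+L(a_{k+1}-a_k)\leq L(n_{k+1}+a_{k+1}-a_k).
\end{equation}
Together, \eqref{eq:lower} and~\eqref{eq:upper} give $\lambda a_k\leq n_{k+1}+a_{k+1}$. By induction on $m$,
\[ 1\leq a_0\leq\sum_{k=1}^m\lambda^{-k}n_k+\lambda^{-m}a_m. \]
Since $a_m\leq|D|$, the last term tends to $0$ as $m\to\infty$.
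\end{proof}

\section{Relatively Quasiconvex Subgroups}\label{sec:qc}

Let $G$ be hyperbolic relative to a finite collection $\mc H$, and let $X$ be a finite relative generating set.

\begin{definition}[Quasiconvex Subgroup]\label{def:qc}
A subgroup $Q\leq G$ is \emph{quasiconvex in $(G,\mc H)$ with respect to $X$} if there is a finite set $F\subset G$ such that $V(p)\subset QF$ for every geodesic $p$ in $\Gamma(G,X\cup\mc H)$ with endpoints in $Q$.
\end{definition}

\begin{remark}
For countable $G$, the definition in~\cite{Hr,MP} asks that $V(p)$ lie in a fixed neighborhood of $Q$ for a proper left invariant metric on $G$. This is the same condition: the closed $\sigma$-neighborhood of $Q$ is $QF$, where $F$ is the finite ball of radius $\sigma$ about $1$, and every finite set lies in such a ball. The condition is known not to depend on $X$~\cite{Hr}. We do not assume this, and it will follow from the proof in Section~\ref{sec:proofs}.
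\end{remark}

\begin{lemma}[Growth Criterion]\label{lem:criterion}
Let $Q\leq G$, and let $S$ be as in Proposition~\ref{prop:detour}. Suppose that there are a finite set $T\subset G$ and a constant $C$ such that any two elements of $Q$ are joined by a path $q$ in $\Gamma(G,X\cup\mc H)$ with
\[ V(q)\subset QT\qquad\text{and}\qquad\bigl|V(q)\cap vS^k\bigr|\leq C(k+1)^2\quad\text{for all }v\in G,\ k\geq0. \]
Then $Q$ is quasiconvex in $(G,\mc H)$ with respect to $X$.
\end{lemma}
\begin{proof}
Choose $m$ with $\sum_{k>m}C(k+1)^2\lambda^{-k}<1$. Let $v$ be a vertex of a geodesic with endpoints in $Q$, and join these endpoints by a path $q$ as in the statement. By Proposition~\ref{prop:detour}, $V(q)$ meets $vS^k$ for some $k\leq m$. Hence $v\in V(q)S^m\subset QTS^m$, and $TS^m$ is finite.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:transfer}}
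Fix arbitrary finite relative generating sets $X$ for $(G,\mc A)$ and $Y$ for $(G,\mc B)$; quasiconvexity will refer to these choices. Denote the two relative Cayley graphs by $\Gamma_{\mc A}$ and $\Gamma_{\mc B}$, and their metrics by $\dist_{\mc A}$ and $\dist_{\mc B}$. Let $\mc A'$ consist of the members of $\mc A$ that are not contained in a member of $\mc B$. Let $F\ni1$ be a finite set as in Definition~\ref{def:qc} for $Q$ in $\Gamma_{\mc A}$.

For $A\in\mc A'$ and $f_1\in F$, put $P_{A,f_1}=Q\cap f_1Af_1^{-1}$. For each $f_2\in F$ such that $Q\cap f_1Af_2^{-1}$ is nonempty, choose an element $t_{A,f_1,f_2}$ of this set. If $g$ and $t$ both lie in $Q\cap f_1Af_2^{-1}$, then $gt^{-1}\in P_{A,f_1}$. Thus
\begin{equation}\label{eq:coset}
Q\cap f_1Af_2^{-1}\subset P_{A,f_1}\,t_{A,f_1,f_2}.
\end{equation}

For every $g\in G$, fix a geodesic $\gamma_g$ from $1$ to $g$ in $\Gamma_{\mc B}$. There are finitely many elements $t_{A,f_1,f_2}$ and finitely many subgroups $P_{A,f_1}$, and these subgroups are quasiconvex in $(G,\mc B)$. So there is a finite set $E\subset G$ such that
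\begin{enumerate}
\item[(a)] $V(\gamma_g)\subset E$ whenever $g\in X^{\pm1}\cup F$ or $g=t_{A,f_1,f_2}f_2$;
\item[(b)] $V(\gamma_g)\subset P_{A,f_1}E$ whenever $g\in P_{A,f_1}$.
\end{enumerate}
By (a), $1\in F\subset E$. Put $c=\max\{\dist_{\mc A}(1,g):g\in E\}$.

\begin{lemma}\label{lem:edge}
Suppose that an edge of $\Gamma_{\mc A}$ goes from $u\in QF$ to $u'\in QF$. Then there is a path from $u$ to $u'$ in $\Gamma_{\mc B}$ that is a concatenation of at most three geodesics, and whose vertices lie in $QFE$ and within $\dist_{\mc A}$-distance $2c+1$ of $u$.
\end{lemma}
\begin{proof}
If the label of the edge is $x\in X^{\pm1}$, take $u\gamma_x$, whose vertices lie in $uE$. If the label is a letter from a member of $\mc A\setminus\mc A'$, then $u$ and $u'$ are adjacent in $\Gamma_{\mc B}$, and we take a single edge.

Otherwise $u'=uh$ with $h\in A\in\mc A'$. Write $u=af_1$ and $u'=bf_2$ with $a,b\in Q$ and $f_1,f_2\in F$, and put $P=P_{A,f_1}$. Then
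\[ a^{-1}b=f_1hf_2^{-1}\in Q\cap f_1Af_2^{-1}, \]
so~\eqref{eq:coset} gives $b=art$ with $r\in P$ and $t=t_{A,f_1,f_2}$. Follow $a\gamma_{f_1}$ backwards from $u$ to $a$, then $a\gamma_r$ from $a$ to $ar$, and then $ar\gamma_{tf_2}$ from $ar$ to $artf_2=u'$. By (a) and (b), all vertices of this path lie in $aPE$. Since $aP\subset Q$, they lie in $QE\subset QFE$. Since $aP\subset uAf_1^{-1}$, they also lie in $uAf_1^{-1}E$, and so are within $\dist_{\mc A}$-distance $1+c+c$ of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We apply Lemma~\ref{lem:criterion} to $(G,\mc B)$ and $Y$. Let $S$ be the corresponding finite set, and let $\mu$ bound both $\dist_{\mc A}(1,g)$ and $\dist_{\mc B}(1,g)$ for $g\in S$. Then every set $vS^k$ has diameter at most $2\mu k$ in both metrics.

Join two given elements of $Q$ by a geodesic in $\Gamma_{\mc A}$, with consecutive vertices $u_0,\dots,u_n\in QF$. Let $q_i$ be the path from $u_{i-1}$ to $u_i$ supplied by Lemma~\ref{lem:edge}. Then $q=q_1\cdots q_n$ is a path in $\Gamma_{\mc B}$ between the given elements, and $V(q)\subset QFE$.

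Fix $v\in G$ and $k\geq0$. If $q_i$ and $q_j$ both meet $vS^k$, then
\[ |i-j|=\dist_{\mc A}(u_{i-1},u_{j-1})\leq2\mu k+2(2c+1). \]
So at most $2\mu k+4c+3$ of the paths $q_i$ meet $vS^k$. Each of them consists of at most three geodesics of $\Gamma_{\mc B}$, and such a geodesic has at most $2\mu k+1$ vertices in $vS^k$. Therefore
\[ \bigl|V(q)\cap vS^k\bigr|\leq3(2\mu k+1)(2\mu k+4c+3)\leq C(k+1)^2, \]
where $C=3(2\mu+1)(2\mu+4c+3)$. By Lemma~\ref{lem:criterion}, $Q$ is quasiconvex in $(G,\mc B)$ with respect to $Y$.
\end{proof}

\begin{remark}
The sets $X$ and $Y$ were arbitrary, and $\mc A'=\emptyset$ when $\mc A=\mc B$. So this case of the proof shows that Definition~\ref{def:qc} does not depend on the finite relative generating set.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
For part~\eqref{main-1}, apply Theorem~\ref{thm:transfer} with $\mc A=\mc H_1$ and $\mc B=\mc H_2$. Every member of $\mc A$ belongs to $\mc B$, so the hypothesis on intersections is vacuous.

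For part~\eqref{main-2}, apply it with $\mc A=\mc H_2$ and $\mc B=\mc H_1$. A member of $\mc H_2$ that is not contained in a member of $\mc H_1$ belongs to $\mc H_2\setminus\mc H_1$, so the hypothesis on intersections holds by assumption.\qed

\begin{thebibliography}{99}

\bibitem{BHK}
M.~Bonk, J.~Heinonen and P.~Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{Fa}
B.~Farb, \emph{Relatively hyperbolic groups}, Geom. Funct. Anal. \textbf{8} (1998), 810--840.

\bibitem{Ge}
V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. \textbf{22} (2012), 1361--1399.

\bibitem{GM}
D.~Groves and J.~F.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008), 317--429.

\bibitem{Hr}
G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

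\bibitem{MP}
E.~Mart\'inez-Pedroza, \emph{On quasiconvexity and relatively hyperbolic structures on groups}, Geom. Dedicata \textbf{157} (2012), 269--290; arXiv:0811.2384.

\bibitem{MOY}
Y.~Matsuda, S.~Oguni and S.~Yamagata, \emph{On relative hyperbolicity for a group and relative quasiconvexity for a subgroup}, arXiv:1301.4029.

\bibitem{Os}
D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

\bibitem{Ya}
W.-Y.~Yang, \emph{Peripheral structures of relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{689} (2014), 101--135; arXiv:1101.2990.

\end{thebibliography}

\end{document}
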